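\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\D}{\mathbb D}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathcal E}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large Heat Trace Bounds in Terms of the Conformal Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{11cm}\small
\noindent{\bf Abstract} Let $\Omega$ be a bounded, simply connected plane domain with prescribed conformal radius. If $\Omega$ is convex, we prove that its Dirichlet heat trace is at least that of the disk at every time, with equality only for the disk. Without convexity, we prove the same comparison for $\sum_j(\lambda_j+m)^{-2}$ and every $m\ge0$. The theorems of P\'olya--Schiffer and Laugesen--Morpurgo give these inequalities only for large times and small $m$. The proofs turn pointwise bounds for the heat kernel and the resolvent into convexity of the traces in the logarithm of the conformal factor. We also give an application to triangles and polygons.

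\smallskip
\noindent 2020 \emph{Mathematics Subject Classification} 35P15; 35K08; 30C75

\noindent\emph{Key words and phrases} heat trace, heat kernel, conformal radius, Dirichlet eigenvalue, trace inequality
\end{minipage}
\end{center}

\section{Introduction and main results}

Let $\Omega\subset\mathbb C$ be a bounded, simply connected domain with Dirichlet eigenvalues $0<\lambda_1(\Omega)<\lambda_2(\Omega)\le\cdots$. Let $f$ be a conformal map of the unit disk $\D$ onto $\Omega$. The number $R=|f'(0)|$ is the conformal radius of $\Omega$ at $f(0)$, and $\D_R$ denotes a disk of radius $R$. A classical theorem of P\'olya and Szeg\H{o} \cite{psz} states that $\lambda_1(\Omega)\le\lambda_1(\D_R)$. P\'olya and Schiffer \cite{psc} extended it to sums of reciprocal eigenvalues. Laugesen and Morpurgo \cite{lm} then proved that
\begin{equation}\label{LM}
\sum_{j=1}^k\Psi\Big(\frac1{\lambda_j(\Omega)}\Big)\ge\sum_{j=1}^k\Psi\Big(\frac1{\lambda_j(\D_R)}\Big)
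\end{equation}
for all $k$ and all convex increasing functions $\Psi$. In particular, the disk minimizes the spectral zeta function.

This leaves open the corresponding question for the heat trace $Z(\Omega,t)=\sum_je^{-t\lambda_j(\Omega)}$, namely whether
\begin{equation}\label{problem}
Z(\Omega,t)\ge Z(\D_R,t)
\end{equation}
for every $t>0$. The inequality for the zeta function is the Mellin transform of \eqref{problem}. However, $a\mapsto e^{-t/a}$ is convex only for $a\le t/2$, so \eqref{LM} applies only when $t\ge2/\lambda_1(\Omega)$.

Heat trace inequalities are known under other normalizations. By Luttinger's theorem \cite{lu}, the disk maximizes the heat trace for a given area. Laugesen and Siudeja \cite{ls} bounded the heat trace of a starlike domain from below by that of a disk of area $|\Omega|/G$, where $G\ge1$ measures the oscillation of the boundary. Their bound does not give \eqref{problem}, even for convex domains close to the disk. For $f(z)=z+\epsilon z^{k+1}$, one has $|\Omega|=\pi(1+(k+1)\epsilon^2)$ and $G\ge1+k^2\epsilon^2/2+O(\epsilon^3)$, so their disk is smaller than $\D_R$ when $k\ge3$ and $\epsilon$ is small. For small conformal perturbations of closed surfaces, see Morpurgo \cite{mo} and Cho and Jang \cite{cj}.

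Our first result answers the question for convex domains.

\begin{thm}\label{heat}
Let $\Omega$ be a bounded convex plane domain, with conformal radius $R$ at a point $w\in\Omega$. Then
$$Z(\Omega,t)\ge Z(\D_R,t)\quad\mbox{for all }t>0.$$
Equality holds for some $t>0$ if and only if $\Omega$ is a disk centered at $w$.
\end{thm}

For general domains we prove \eqref{problem} after a Laplace transform in time. For $m\ge0$, set
$$S(\Omega,m):=\sum_{j=1}^\infty\frac1{(\lambda_j(\Omega)+m)^2}=\int_0^\infty te^{-mt}Z(\Omega,t)\,dt.$$
The inequality \eqref{LM} covers this quantity only when $m\le\lambda_1(\Omega)/2$.

\begin{thm}\label{resolvent}
Let $\Omega$ be a bounded, simply connected plane domain, with conformal radius $R$ at a point $w\in\Omega$. Then
$$S(\Omega,m)\ge S(\D_R,m)\quad\mbox{for all }m\ge0.$$
Equality holds for some $m\ge0$ if and only if $\Omega$ is a disk centered at $w$.
\end{thm}

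\begin{cor}\label{zeta}
Under the assumptions of Theorem \ref{resolvent}, for all $m\ge0$ and $1<s\le2$,
$$\sum_{j=1}^\infty(\lambda_j(\Omega)+m)^{-s}\ge\sum_{j=1}^\infty(\lambda_j(\D_R)+m)^{-s}.$$
\end{cor}

Both theorems come from monotonicity along the level sets of the Green function. Put $\Omega_r:=r^{-1}f(r\D)$ for $0<r\le1$, and $\Omega_0:=\D_R$. Each of these domains has conformal radius $R$ at its distinguished point, and $\Omega_1=\Omega$.

\begin{thm}\label{monotone}
Let $f$ be a conformal map of $\D$ onto a bounded domain $\Omega$, and suppose that $f$ is not affine.

{\rm(i)} If $\Omega$ is convex, then $r\mapsto Z(\Omega_r,t)$ is strictly increasing on $[0,1]$ for each $t>0$.

{\rm(ii)} In general, $r\mapsto S(\Omega_r,m)$ is strictly increasing on $[0,1]$ for each $m\ge0$.
\end{thm}

We do not settle \eqref{problem} in full generality. For non-convex domains we prove it when $t\ge R^2/4$ (Proposition \ref{large}). For smaller $t$ we obtain only the averaged form in Theorem \ref{resolvent}.

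As in \cite{psc,lm}, we transplant the problem to $\D$ and average over rotations. The new point is that the traces are convex functions of $\log|f'|$, although $e^{-t\lambda}$ is convex neither in $1/\lambda$ nor in $\log\lambda$. The Araki--Lieb--Thirring inequality reduces this convexity to the pointwise bound
$$-t\,\frac{\partial}{\partial t}\log p_t(x,x)\ge1$$
for the heat kernel. This bound has the opposite sign to the one given by the Li--Yau inequality \cite{ly}, and on convex domains it follows from scaling. We prove a resolvent version of it that needs no convexity. The latter can be viewed as a pointwise form of the commutator method of Harrell and Stubbe \cite{hs}.

The paper is organized as follows. Section 2 introduces the weighted eigenvalue problem and recalls the matrix inequalities that we need. Section 3 contains the kernel bounds. In Section 4, we prove the convexity of the traces and deduce the main results. Section 5 treats polygons and large times.

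We write $dA$ for Lebesgue measure and $\partial,\bar\partial$ for the Wirtinger derivatives, so that $\Delta=4\partial\bar\partial$. Integrals are over $\D$ unless indicated otherwise.

\section{Preliminaries}

\subsection{Conformal factors on the disk}

For complex-valued $u\in H^1_0(\D)$, let $\E(u)=\int|\nabla u|^2\,dA$. Integration by parts gives
\begin{equation}\label{dbar}
\E(u)=4\int|\partial u|^2\,dA=4\int|\bar\partial u|^2\,dA.
\end{equation}
For a real function $\chi\in C(\overline\D)$, let $d\mu=e^\chi\,dA$, and let $H=-e^{-\chi}\Delta$ be the operator in $L^2(\mu)$ associated with $\E$. Denote its eigenvalues by $\lambda_j=\lambda_j(\chi)$, and let $\{\varphi_j\}$ be a real orthonormal basis of eigenfunctions. We use the following diagonal kernels:
\begin{equation*}
p_t=\sum_je^{-t\lambda_j}\varphi_j^2,\qquad
q_t=-t\,\partial_tp_t=\sum_jt\lambda_je^{-t\lambda_j}\varphi_j^2,\qquad
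G_k=\sum_j\frac{\varphi_j^2}{(\lambda_j+m)^k}\quad(k=2,3).
\end{equation*}
Set $Z(\chi,t)=\int p_t\,d\mu$ and $S(\chi,m)=\int G_2\,d\mu$. By the min-max principle,
$$|\log\lambda_j(\chi)-\log\lambda_j(\tilde\chi)|\le\|\chi-\tilde\chi\|_\infty.$$
Since $\lambda_j(0)\ge cj$ for some $c>0$, both traces are finite and continuous in $\chi$ for the uniform norm. They are unchanged when $\chi$ is rotated.

Let $\mathcal H$ be the space of real functions that are harmonic in a neighborhood of $\overline\D$. Each $\chi\in\mathcal H$ has the form $\chi=\log|F'|^2$, with $F$ holomorphic near $\overline\D$. The map $F$ need not be injective. If it is injective on $\D$, then $\lambda_j(\chi)=\lambda_j(F(\D))$, and $p_t(x)$ is the Dirichlet heat kernel of $F(\D)$ at $(F(x),F(x))$.

Recall that $F$ maps $\D$ injectively onto a convex domain if and only if $\operatorname{Re}(1+zF''/F')>0$ in $\D$; see \cite[Section 2.5]{du}. This means that $\chi$ belongs to
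$$\mathcal K:=\{\chi\in\mathcal H:\ 2+x\cdot\nabla\chi(x)>0\mbox{ for all }x\in\D\}.$$

\begin{defn}[Admissible class]
For $\chi\in\mathcal H$ and a probability measure $\nu$ on the unit circle, let
$$(\nu*\chi)(z):=\int\chi(\xi z)\,d\nu(\xi).$$
A set $\mathcal C\subset\mathcal H$ is admissible if it is convex and $\nu*\chi\in\mathcal C$ for all $\chi\in\mathcal C$ and all such $\nu$.
\end{defn}

Both $\mathcal H$ and $\mathcal K$ are admissible. Note that $\nu*\chi$ is a uniform limit of convex combinations of rotations of $\chi$.

\subsection{Matrix inequalities}

Part (i) of the next lemma is the Araki--Lieb--Thirring inequality \cite{lt,ar}. Part (ii) is Jensen's operator inequality for the operator convex functions $x\log x$ and $-x^{2/3}$; see \cite[Chapter V]{bh}.

\begin{lem}\label{matrix}
{\rm(i)} Let $M$ and $\Gamma$ be positive definite matrices, and let $\gamma=M^{1/2}\Gamma M^{1/2}$. Then $\Tr\gamma^r\le\Tr(M^r\Gamma^r)$ for $r\ge1$, and $\Tr\gamma^r\ge\Tr(M^r\Gamma^r)$ for $0<r\le1$.

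{\rm(ii)} Let $\rho$ be a bounded positive operator with bounded inverse, let $P$ be an orthogonal projection of finite rank, and let $M=P\rho P$ on the range of $P$. Then, on this range,
$$M\log M\le P(\rho\log\rho)P,\qquad M^{2/3}\ge P\rho^{2/3}P.$$
\end{lem}

Equality holds in (i) at $r=1$. Differentiating there gives
\begin{equation}\label{entropy}
\Tr(\gamma\log\gamma)\le\Tr(\Gamma M\log M)+\Tr(M\Gamma\log\Gamma).
\end{equation}
We also need the Gibbs variational principle and its analogue for a power.

\begin{lem}\label{gibbs}
If $X$ and $\gamma$ are positive definite matrices, then
$$\Tr e^{-X}\ge\Tr(\gamma-\gamma\log\gamma-\gamma X),\qquad \Tr X^{-2}\ge3\Tr\gamma^{2/3}-2\Tr(\gamma X).$$
\end{lem}
\begin{proof}
For $a,x>0$ we have $e^{-x}\ge a-a\log a-ax$ and $x^{-2}\ge3a^{2/3}-2ax$. Work in a basis that diagonalizes $X$, and take $x=X_{ii}$ and $a=\gamma_{ii}$. The scalar Jensen inequality gives $(\gamma\log\gamma)_{ii}\ge\gamma_{ii}\log\gamma_{ii}$ and $(\gamma^{2/3})_{ii}\le\gamma_{ii}^{2/3}$. Summing over $i$ proves the lemma.
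\end{proof}

\section{Kernel bounds}

In this section, we prove the two pointwise bounds on which the main results rest. Both are equalities for the Laplacian on the whole plane.

\begin{prop}\label{heat-kernel}
Let $\chi\in\mathcal K$ and $t>0$. Then $q_t\ge p_t$ in $\D$, and the inequality is strict on a set of positive measure.
\end{prop}
\begin{proof}
We work on the bounded convex domain $U=F(\D)$. For $x\in U$ and $c>1$, convexity gives $U\subset U_c:=x+c(U-x)$. By domain monotonicity and scaling of the Dirichlet heat kernel,
$$p^U_{c^2t}(x,x)\le p^{U_c}_{c^2t}(x,x)=c^{-2}p^U_t(x,x).$$
Hence $t\mapsto tp_t$ is non-increasing, that is, $q_t\ge p_t$.

For strictness it suffices to show that $\sum_i(t\lambda_i-1)e^{-t\lambda_i}>0$. We use the sum rules of Harrell and Stubbe \cite{hs}. Regard the $\varphi_i$ as functions on $U$, with inner products taken in $L^2(U)$. Put
$$d_{ij}=\lambda_j-\lambda_i,\qquad w_{ij}=\sum_{a=1}^2\langle x_a\varphi_i,\varphi_j\rangle^2.$$
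We have $d_{ij}\langle x_a\varphi_i,\varphi_j\rangle=-2\langle\partial_{x_a}\varphi_i,\varphi_j\rangle$, so Parseval's identity yields
\begin{equation}\label{sumrules}
\sum_jd_{ij}w_{ij}=2,\qquad\sum_jd_{ij}^2w_{ij}=4\lambda_i.
\end{equation}
Also, $\sum_jw_{ij}$ is bounded uniformly in $i$, so the double series below converge absolutely. Writing $e_i=e^{-t\lambda_i}$ and using $w_{ij}=w_{ji}$, we find
\begin{align*}
4\sum_i(t\lambda_i-1)e_i&=\sum_{i,j}w_{ij}\big(td_{ij}^2-2d_{ij}\big)e_i\\
&=\sum_{i<j}w_{ij}d_{ij}(e_i+e_j)\Big(td_{ij}-2\tanh\frac{td_{ij}}2\Big).
\end{align*}
Every term is non-negative. At least one is positive, by the first identity in \eqref{sumrules}.
\end{proof}

The next bound requires neither convexity nor injectivity of $F$. This matters because a convex combination of functions $\log|F'|^2$ with injective $F$ need not come from an injective map.

\begin{prop}\label{green-kernel}
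Let $\chi\in\mathcal H$ and $m\ge0$. Then $2mG_3\le G_2$ in $\D$.
\end{prop}
\begin{proof}
Write $e^\chi=|F'|^2$, fix $x\in\D$, and let $\|\cdot\|$ be the norm of $L^2(\mu)$. Let $u$ be the Green function defined by
$$-\Delta u+me^\chi u=\delta_x\ \mbox{ in }\D,\qquad u=0\ \mbox{ on }\partial\D.$$
It differs from the Green function of $-\Delta$ by a function in $C^1(\overline\D)$. Let $v=(H+m)^{-1}u\in H^1_0(\D)$. In $L^2(\mu)$ we have
$$u=\sum_j\frac{\varphi_j(x)}{\lambda_j+m}\varphi_j,\qquad v=\sum_j\frac{\varphi_j(x)}{(\lambda_j+m)^2}\varphi_j,$$
and therefore
\begin{equation}\label{norms}
\|u\|^2=G_2(x),\qquad\|Hv\|^2+m\E(v)=G_2(x)-mG_3(x).
\end{equation}

Put $W=F-F(x)$ and $y=Wu$. Since $W(x)=0$, the gradient of $y$ has at most a logarithmic singularity, so $y\in H^1_0(\D)$. Since $W$ is holomorphic and $W\delta_x=0$, we have
$$-\Delta y+me^\chi y=-4F'\bar\partial u=-4\bar\partial(F'u)$$
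in the sense of distributions. As $F'u\in L^2(\D)$, we may test this equation with $\bar y$. This gives
\begin{equation}\label{energy}
J:=\E(y)+m\|y\|^2=4\int F'u\,\overline{\partial y}\,dA.
\end{equation}

We first evaluate $J$. We have $\partial y=F'u+W\partial u$, the function $u$ is real, and $u^2\in W_0^{1,1}(\D)$. Since $\bar\partial(F'\overline W)=|F'|^2$, integration by parts yields
\begin{equation}\label{Jexact}
J=4\|u\|^2+2\int F'\overline W\,\bar\partial(u^2)\,dA=2\|u\|^2.
\end{equation}

Next, we insert $u=Hv+mv$ into \eqref{energy} and integrate the second term by parts:
$$J=4\int F'(Hv)\,\overline{\partial y}\,dA-4m\int F'(\bar\partial v)\,\bar y\,dA.$$
By \eqref{dbar} and the Cauchy--Schwarz inequality,
$$J\le2\|Hv\|\,\E(y)^{1/2}+2m\,\E(v)^{1/2}\|y\|\le2\big(\|Hv\|^2+m\E(v)\big)^{1/2}J^{1/2}.$$
Combining this with \eqref{norms} and \eqref{Jexact}, we obtain
$$2G_2(x)=J\le4\big(G_2(x)-mG_3(x)\big),$$
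which is the assertion.
\end{proof}

\section{Convexity of the traces}

\subsection{Changing the conformal factor}

We begin with lower bounds for the traces after a change of conformal factor. They involve only the kernels of the original problem.

\begin{prop}\label{lower}
Let $\chi,\rho\in C(\overline\D)$ with $\rho>0$, and let $\mu,p_t,q_t,G_2,G_3$ be associated with $\chi$. Then, for $t>0$ and $m\ge0$,
\begin{align}
Z(\chi+\log\rho,t)&\ge Z(\chi,t)+\int\Big[(\rho-1)q_t-(\rho\log\rho-\rho+1)p_t\Big]\,d\mu,\label{lowerZ}\\
S(\chi+\log\rho,m)&\ge S(\chi,m)+\int\Big[3(\rho^{2/3}-1)G_2-2m(\rho-1)G_3\Big]\,d\mu.\label{lowerS}
\end{align}
\end{prop}
\begin{proof}
Fix $N\in\mathbb N$, and define the $N\times N$ matrices
$$\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N),\qquad M_{ij}=\int\rho\,\varphi_i\varphi_j\,d\mu,\qquad L=M^{-1/2}\Lambda M^{-1/2}.$$
On the span of $\varphi_1,\dots,\varphi_N$, the matrices $\Lambda$ and $M$ represent $\E$ and the squared norm of $L^2(\rho\mu)$. By the min-max principle, the $j$-th eigenvalue of $L$ is at least $\lambda_j(\chi+\log\rho)$. Hence
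$$Z(\chi+\log\rho,t)\ge\Tr e^{-tL},\qquad S(\chi+\log\rho,m)\ge\Tr(L+m)^{-2}.$$
For a positive diagonal matrix $\Gamma$, let $\gamma=M^{1/2}\Gamma M^{1/2}$. Then $\Tr\gamma=\Tr(\Gamma M)$ and $\Tr(\gamma L)=\Tr(\Gamma\Lambda)$.

Take first $\Gamma=e^{-t\Lambda}$. By Lemma \ref{gibbs}, \eqref{entropy} and Lemma \ref{matrix} (ii),
\begin{align*}
\Tr e^{-tL}&\ge\Tr(\Gamma M)-\Tr(\Gamma M\log M)+t\Tr(M\Gamma\Lambda)-t\Tr(\Gamma\Lambda)\\
&\ge\sum_{j=1}^Ne^{-t\lambda_j}\int\big[\rho-\rho\log\rho+t\lambda_j(\rho-1)\big]\varphi_j^2\,d\mu.
\end{align*}

Now take $\Gamma=(\Lambda+m)^{-3}$. By Lemma \ref{gibbs} and both parts of Lemma \ref{matrix},
\begin{align*}
\Tr(L+m)^{-2}&\ge3\Tr(M^{2/3}\Gamma^{2/3})-2\Tr(\Gamma\Lambda)-2m\Tr(\Gamma M)\\
&\ge\sum_{j=1}^N\int\Big[\frac{3\rho^{2/3}-2}{(\lambda_j+m)^2}-\frac{2m(\rho-1)}{(\lambda_j+m)^3}\Big]\varphi_j^2\,d\mu.
\end{align*}
Both series converge absolutely, because $\rho$ is bounded above and below. Letting $N\to\infty$ gives \eqref{lowerZ} and \eqref{lowerS}.
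\end{proof}

\begin{thm}\label{convexity}
{\rm(i)} For each $t>0$, the function $Z(\cdot,t)$ is strictly convex on $\mathcal K$.

{\rm(ii)} For each $m\ge0$, the function $S(\cdot,m)$ is strictly convex on $\mathcal H$.
\end{thm}
\begin{proof}
Let $\chi,\eta\in\mathcal H$ with $\eta\not\equiv0$. Since $\eta$ is harmonic, it is non-zero almost everywhere. Apply Proposition \ref{lower} with $\rho=e^{\epsilon\eta}$ and with $\rho=e^{-\epsilon\eta}$, and add the results. As $\epsilon\to0$, we obtain
\begin{equation}\label{secondZ}
Z(\chi+\epsilon\eta,t)+Z(\chi-\epsilon\eta,t)-2Z(\chi,t)\ge\epsilon^2\int\eta^2(q_t-p_t)\,d\mu+O(\epsilon^4)
\end{equation}
and
\begin{equation}\label{secondS}
S(\chi+\epsilon\eta,m)+S(\chi-\epsilon\eta,m)-2S(\chi,m)\ge\epsilon^2\int\eta^2\Big(\frac43G_2-2mG_3\Big)\,d\mu+O(\epsilon^4).
\end{equation}
If $\chi\in\mathcal K$, the integral in \eqref{secondZ} is positive by Proposition \ref{heat-kernel}. For every $\chi\in\mathcal H$, the integral in \eqref{secondS} is at least $\frac13\int\eta^2G_2\,d\mu>0$ by Proposition \ref{green-kernel}.

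Let $h:[0,1]\to\mathbb R$ be the restriction of either trace to a non-degenerate segment in the corresponding class. Then $h$ is continuous. For each $\tau\in(0,1)$, we have shown that
$$h(\tau+\epsilon)+h(\tau-\epsilon)>2h(\tau)\quad\mbox{for all small }\epsilon>0.$$
Thus $h(\tau)-(1-\tau)h(0)-\tau h(1)$ has no interior local maximum. It vanishes at both endpoints, so it is negative on $(0,1)$.
\end{proof}

\subsection{Proofs of the main results}

It remains to average over rotations. We write $\chi(r\,\cdot)$ for the function $z\mapsto\chi(rz)$.

\begin{lem}\label{average}
Let $\mathcal C$ be an admissible class. Let $\Phi:\mathcal C\to\mathbb R$ be strictly convex, invariant under rotations, and continuous for the uniform norm. Then
$$\Phi(\chi(r\,\cdot))<\Phi(\chi)$$
for every non-constant $\chi\in\mathcal C$ and every $r\in[0,1)$.
\end{lem}
\begin{proof}
By convexity, invariance and continuity, $\Phi(\nu*\psi)\le\Phi(\psi)$ for all $\psi\in\mathcal C$ and all probability measures $\nu$. Let $\nu_0$ be the uniform measure on the circle. Then $\nu_0*\chi$ is the constant $c=\chi(0)$, which therefore belongs to $\mathcal C$. Taking $\psi=(\chi+c)/2$, we get
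$$\Phi(c)\le\Phi\Big(\frac{\chi+c}2\Big)<\frac{\Phi(\chi)+\Phi(c)}2.$$
Hence $\Phi(c)<\Phi(\chi)$, which is the case $r=0$.

For $0<r<1$ we have $\chi(r\,\cdot)=\nu_r*\chi$, where $\nu_r$ is the Poisson measure at $r$. Its density with respect to $\nu_0$ is at least $\delta=(1-r)/(1+r)$. So $\nu_r=\delta\nu_0+(1-\delta)\nu$ for a probability measure $\nu$, and
$$\Phi(\chi(r\,\cdot))\le\delta\Phi(c)+(1-\delta)\Phi(\nu*\chi)<\Phi(\chi).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{monotone}]
For $0\le r<1$, let $\chi_r(z)=\log|f'(rz)|^2$. Then $\chi_r\in\mathcal H$ and $\lambda_j(\chi_r)=\lambda_j(\Omega_r)$. If $\Omega$ is convex, then $\operatorname{Re}(1+zf''/f')>0$ in $\D$, and so $\chi_r\in\mathcal K$. Since $f$ is not affine, $\chi_r$ is non-constant for $r>0$.

For $0\le r<s<1$ we have $\chi_r=\chi_s((r/s)\,\cdot)$. Theorem \ref{convexity} and Lemma \ref{average} therefore give both assertions on $[0,1)$.

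To include the endpoint, note that $f(s\D)\subset\Omega$ implies
\begin{equation}\label{inclusion}
\lambda_j(\Omega_s)\ge s^2\lambda_j(\Omega).
\end{equation}
Consequently,
$$\limsup_{s\to1}Z(\Omega_s,t)\le Z(\Omega,t),\qquad\limsup_{s\to1}S(\Omega_s,m)\le S(\Omega,m).$$
So strict monotonicity extends to $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{heat} and \ref{resolvent}]
Choose $f$ with $f(0)=w$. If $f$ is affine, then $\Omega$ is the disk of radius $R$ centered at $w$, and equality holds. Otherwise, Theorem \ref{monotone} with $r=0$ and $r=1$ gives strict inequality.
\end{proof}

\begin{proof}[Proof of Corollary \ref{zeta}]
The case $s=2$ is Theorem \ref{resolvent}. For $1<s<2$, there is $c_s>0$ such that
$$(\lambda+m)^{-s}=c_s\int_0^\infty(\lambda+m+a)^{-2}a^{1-s}\,da\quad\mbox{for all }\lambda>0.$$
Apply Theorem \ref{resolvent} with $m+a$ in place of $m$, and integrate.
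\end{proof}

\section{Some applications}

\subsection{Triangles and polygons}

Averaging over a finite group of rotations gives a comparison with regular polygons.

\begin{thm}\label{polygon}
Let $\Omega$ be a bounded convex $n$-gon. Suppose that each side has harmonic measure $1/n$ at a point $w\in\Omega$. Let $P$ be the regular $n$-gon whose conformal radius at its center equals that of $\Omega$ at $w$. Then
$$Z(\Omega,t)\ge Z(P,t)\quad\mbox{for all }t>0.$$
\end{thm}

Every triangle contains such a point $w$, since an automorphism of $\D$ can move three boundary points to the cube roots of unity.

\begin{proof}
Let $\omega=e^{2\pi i/n}$. Choose $f:\D\to\Omega$ with $f(0)=w$ and with the $n$-th roots of unity as prevertices. By the Schwarz--Christoffel formula,
$$f'(z)=c\prod_{k=1}^n(1-\omega^kz)^{-\beta_k},\qquad\sum_{k=1}^n\beta_k=2.$$
The map $g$ with $g'(z)=c(1-z^n)^{-2/n}$ sends $\D$ onto a copy of $P$. Moreover,
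$$\log|g'(z)|=\frac1n\sum_{k=1}^n\log|f'(\omega^kz)|.$$
Theorem \ref{convexity} (i) and \eqref{inclusion} now give, for $0<s<1$,
$$Z\big(s^{-1}g(s\D),t\big)\le Z(\Omega_s,t)\le Z(\Omega,s^2t).$$
The domains $g(s\D)$ exhaust $g(\D)$, so their eigenvalues converge to those of $P$ as $s\to1$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Non-convex domains at large times}

For general domains, \eqref{secondZ} gives \eqref{problem} on a range of times that depends only on $R$.

\begin{prop}\label{large}
Let $\Omega$ be a bounded, simply connected plane domain, with conformal radius $R$ at some point. Then $Z(\Omega,t)\ge Z(\D_R,t)$ for all $t\ge R^2/4$.
\end{prop}
\begin{proof}
By scaling, we may assume that $R=1$.

Suppose first that $t\lambda_1(\Omega)>1$. The function
$$\frac1{\lambda_1(\chi)}=\sup_{\E(u)=1}\int|u|^2e^\chi\,dA$$
is convex, continuous and invariant under rotations. Hence
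$$\mathcal C=\{\chi\in\mathcal H:\ t\lambda_1(\chi)>1\}$$
is admissible. For $\chi\in\mathcal C$ we have $q_t>p_t$, directly from the eigenfunction expansions. By \eqref{secondZ} and the argument that follows it, $Z(\cdot,t)$ is strictly convex on $\mathcal C$. For $s$ close to $1$, \eqref{inclusion} shows that $\chi_s\in\mathcal C$. Lemma \ref{average} then gives
$$Z(\D,t)\le Z(\Omega_s,t)\le Z(\Omega,s^2t),$$
and we let $s\to1$.

If $t\lambda_1(\Omega)\le1$, then $Z(\Omega,t)\ge e^{-1}$. The unit disk satisfies $\lambda_1>5.78$, $\lambda_2=\lambda_3>14.68$ and $\lambda_4>26$. Comparison with the free heat kernel gives $Z(\D,1/20)\le5$. Therefore
$$Z(\D,t)\le Z(\D,1/4)\le e^{-5.78/4}+2e^{-14.68/4}+5e^{-26/5}<0.32<e^{-1}.\qedhere$$
\end{proof}

\begin{rem}\rm
Convexity of $\Omega$ enters the proof of Theorem \ref{heat} only through Proposition \ref{heat-kernel}. The inequality \eqref{problem} would follow for all bounded, simply connected domains if $q_t\ge p_t$ held for every $\chi\in\mathcal H$. We do not know whether it does. Proposition \ref{green-kernel} shows that it holds on average in time, since
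$$G_2-2mG_3=\int_0^\infty te^{-mt}(q_t-p_t)\,dt.$$
\end{rem}

\end{document}
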